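\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}_1}
\newcommand{\eps}{\epsilon}
\newcommand{\etr}{\epsilon^{\mathrm{tr}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dH}{d_{\mathrm H}}

\title{Instance-by-Instance Mean Estimation:\\ Beyond Constant Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dang, Lee, Song and Valiant proved that every distribution $p$ on $\R$ with a finite mean has an indistinguishable partner $q$, with $\dd q/\dd p\le2$, whose mean is a constant fraction of the median-of-means error away. They deduced that median-of-means is ``neighborhood optimal'' up to constant factors, and asked whether some estimator needs no such factor.

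We answer this question. We construct an estimator with error function $\eps^\star$ such that every $p$ has an indistinguishable partner $q$, of comparable scale and bounded support, with $|\mu_p-\mu_q|\ge(1-o(1))(\eps^\star(p)+\eps^\star(q))$. The $o(1)$ term vanishes with the failure probability, uniformly over all distributions with a finite mean. The estimator is thus $(1+o(1))$-neighborhood optimal, and it also has the optimal sub-Gaussian constant. The proof rests on a general result: up to lower-order terms, a stable error function is achieved by some estimator if and only if no two-point bound rules it out.

The bound on the density ratio cannot be kept. For every fixed $K$, requiring $\dd q/\dd p\le K$ forces a constant-factor loss in the two-point theorem. With the original neighborhoods and no loss in sample size, every estimator loses a factor greater than $1.08$.
\end{abstract}

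\section{Introduction}

Given $n$ i.i.d.\ samples from an unknown distribution $p$ on $\R$, we wish to estimate its mean $\mu_p$, failing with probability at most $\delta$. Write
\[ k=\frac{\log(1/\delta)}{n}. \]
The worst case of this problem is understood down to its constants. For distributions of variance $\sigma_p^2$, the best error is $(1+o(1))\sigma_p\sqrt{2k}$ as $\delta,k\to0$, and Lee and Valiant~\cite{LV} attain it without knowing $\sigma_p$. For a known symmetric moment class, van Parys and Zwart~\cite{vPZ} determine the exact error exponent.

Much less is known about individual distributions. Dang, Lee, Song and Valiant~\cite{DLSV} define an error function $\etr(p)$ from the bias and variance of a trimmed version of $p$, and show that median-of-means has error $O(\etr(p))$. Their main theorem builds, for every $p$, a distribution $q$ with $\dd q/\dd p\le 2$ that $n$ samples cannot tell from $p$, and with $|\mu_p-\mu_q|\ge\etr(p)/32$. They call the resulting guarantee \emph{neighborhood optimality}. It was extended to the Lee--Valiant estimator in~\cite{LMSV}, again up to constant factors.

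Can the constant factors be removed, as asked in~\cite{DLSV}? Such a result would say that \emph{every} distribution lies on the Pareto frontier: any gain at $p$ is paid for at a distribution that looks like $p$.

We show that they can be removed, provided that $q$ is compared with $p$ through its scale. We also show that they cannot be removed if $q$ must have a bounded density with respect to $p$.

\subsection{Our Results and Techniques}

Let $\cP$ be the set of distributions on $\R$ with a finite mean, and let $\Delta(p,q)=|\mu_p-\mu_q|$. An error function $\eps:\cP\to[0,\infty)$ is \emph{achievable} if some estimator, on $n$ samples from any $p\in\cP$, has error at most $\eps(p)$ with probability at least $1-\delta$. Two distributions are \emph{indistinguishable} if no test on $n$ samples has both error probabilities at most $\delta$. The usual reduction from testing to estimation gives
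\begin{equation}\label{eq:twopoint}
\eps(p)+\eps(q)\ge\Delta(p,q)\qquad\text{for achievable $\eps$ and indistinguishable $p,q$.}
\end{equation}
Our goal is near-equality in \eqref{eq:twopoint} at every $p$. We measure the size of a distribution as follows.

\begin{definition}[Scale]\label{def:w}
For $s\ge0$ let $\varphi_s(x)=\sqrt{s^2+x^2}-s$. For $p\in\cP$ let
\[ w(p)=\min_{s\ge0}\bigl\{ks+\E_p\,\varphi_s(X-\mu_p)\bigr\}. \]
\end{definition}

Since $\varphi_s(x)\le\min\{x^2/2s,|x|\}$, we have $w(p)\le\min\{\sigma_p\sqrt{2k},\,\E_p|X-\mu_p|\}$. The scale vanishes only on point masses.

\begin{theorem}\label{thm:main}
There are absolute constants $c_0,C>0$ such that for every $\eta\in(0,1)$ there are $\delta_\eta,K_\eta>0$ with the following property. If $\delta\le\delta_\eta$ and $k\le c_0$, there is an achievable error function $\eps^\star$, satisfying
\[ \eps^\star(p)\le\min\bigl\{C\,w(p),\ (1+\eta)\,\sigma_p\sqrt{e^{2k}-1}\bigr\}\qquad\text{for all }p\in\cP, \]
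such that every $p\in\cP$ other than a point mass has a partner $q\ne p$ for which:
\begin{itemize}[itemsep=0pt,topsep=2pt]
\item $|\mu_p-\mu_q|\ge(1-\eta)\bigl(\eps^\star(p)+\eps^\star(q)\bigr)$;
\item $p$ and $q$ are indistinguishable;
\item $w(q)\le Cw(p)$ and $|\mu_p-\mu_q|\le Cw(p)$;
\item $q$ is supported within distance $K_\eta w(p)/k$ of $\mu_p$, and $\sigma_q\le K_\eta\sigma_p$.
\end{itemize}
\end{theorem}

By \eqref{eq:twopoint}, the constant $1$ in the first item is the best possible. It matters that $C$ does not depend on $\eta$: otherwise a rare outlier could make both $\Delta(p,q)$ and $\eps^\star(q)$ so large that $\eps^\star(p)$ plays no role. Letting $\eta\to0$ slowly with $\delta$ gives the following, which is made precise in Section~\ref{sec:nbhd}.

\begin{corollary}\label{cor:nbhd}
For $k\le c_0$ there is an estimator that is $(1+o(1))$-neighborhood optimal as $\delta\to0$, with no loss in sample size, for neighborhoods consisting of a single distribution.
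\end{corollary}

The variance bound in Theorem~\ref{thm:main} recovers the Lee--Valiant constant as $k\to0$. For fixed $k\le c_0$ it matches the optimal exponent for \emph{known} variance found in~\cite{vPZ}.

We obtain the estimator from a general description of what is achievable. Call $\eps$ \emph{feasible} if $\eps(p)+\eps(q)\ge\Delta(p,q)$ whenever the Chernoff information between $p$ and $q$ is at most $k$. The description applies to \emph{stable} error functions, which satisfy a one-sided continuity condition with a modulus $\omega$ (Definition~\ref{def:stable}). Both $w$ and $\sigma_p\sqrt{e^{2k}-1}$ are stable.

\begin{theorem}\label{thm:char}
Fix a modulus $\omega$ and $\eta>0$. Let $k\le c_0$, let $\delta$ be sufficiently small in terms of $\omega$ and $\eta$, and let $\eps$ be an $\omega$-stable error function.
\begin{enumerate}[label=(\alph*),itemsep=0pt,topsep=2pt]
\item If $\eps$ is feasible, then $\eps+\eta w$ is achievable.
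\item If $\eps$ is achievable, then $\eps+\eta w$ is feasible.
\end{enumerate}
\end{theorem}

One would like Theorem~\ref{thm:main} to hold with $\dd q/\dd p\le2$, as in~\cite{DLSV}. That statement is false, for any choice of estimator. In fact the partner cannot even be made absolutely continuous with respect to $p$.

\begin{theorem}\label{thm:neg}
For every $K\ge1$ there are $\eta_K,\delta_K>0$ such that the following holds for $\delta\le\delta_K$ and $k\le c_0$. For every achievable $\eps$ there is a $p$, supported on at most three points, such that
\[ |\mu_p-\mu_q|<(1-\eta_K)\bigl(\eps(p)+\eps(q)\bigr) \]
for every $q$ that is indistinguishable from $p$ and satisfies either (i) $\dd q/\dd p\le K$, or (ii) $q\ll p$ and $w(q)\le Kw(p)$.
\end{theorem}

For the specific neighborhoods of~\cite{DLSV} we prove an explicit gap of $1.08$ (Theorem~\ref{thm:literal}). Finally, if one keeps the density bound and accepts a constant factor, then $w$ is the right separation for every $p$.

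\begin{proposition}\label{prop:ratio}
Let $\delta\le1/64$ and $k\le1/3$. Every $p\in\cP$ has a $q$ with $\dd q/\dd p\le2$, $\log(1-\dH^2(p,q))\ge\frac1{2n}\log4\delta$, and
\[ |\mu_p-\mu_q|=\tfrac12w(p)\ge\tfrac1{10}\etr(p). \]
Conversely, for $k\le c_0$, every $q$ indistinguishable from $p$ with $\dd q/\dd p\le2$ has $|\mu_p-\mu_q|\le14\,w(p)$.
\end{proposition}

This strengthens the main theorem of~\cite{DLSV} under its own constraints on $q$. The gain can exceed any constant, since $\etr$ vanishes on some distributions that are not point masses.

\paragraph{Techniques.}
The estimator keeps every distribution that passes a family of smooth exponential tests at its own scale, and outputs a point that is accurate for all of them. Two surviving distributions may be mutually singular, so feasibility does not apply to them directly. Our main tool, Lemma~\ref{lem:transfer}, uses a minimax argument to perturb one of them until the pair is truly indistinguishable. To construct $\eps^\star$, we start from a feasible function and lower it at the same absolute speed at all distributions, stopping at each one when a constraint becomes tight. Distributions of small scale stop first, which is why each $p$ has a partner of at most comparable scale.

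\subsection{Open Questions}

\paragraph{An explicit estimator.} Our construction is information-theoretic. We give no efficient algorithm, no closed form for $\eps^\star$, and no explicit rate for $\delta_\eta$. Also, $\eps^\star$ is only one point of a Pareto frontier. It is $O(w)$, but it is not always $O(\etr)$.

\paragraph{Growing density ratios.} Our proof of Theorem~\ref{thm:neg} gives $\eta_K\to0$ as $K\to\infty$. We do not know whether the loss can really be made to vanish in this limit.

\paragraph{Higher dimensions.} Theorem~\ref{thm:char} uses the fact that pairwise intersecting intervals have a common point. We do not address the high-dimensional conjecture of~\cite{DLSV}.

\subsection{Related Work}

Sharp worst-case constants go back to Catoni~\cite{Cat} and Devroye, Lerasle, Lugosi and Oliveira~\cite{DLLO}. Both also intersect confidence intervals in order to adapt to unknown parameters. Degenne and Mathieu~\cite{DM} derive lower bounds for mean estimation from the Chernoff divergence.

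Donoho and Liu~\cite{DL} and Polyanskiy and Wu~\cite{PW} show that two-point bounds give the minimax rate for linear functionals over a convex class. The latter work uses minimax duality, as we do. The closest result to Theorem~\ref{thm:char} is that of van Parys and Zwart~\cite{vPZ}, who obtain exact exponents for one known moment class at a time. Theorem~\ref{thm:char} instead meets a different error requirement at every distribution with one estimator. Compton and Valiant~\cite{CV} show that two-point rates can be unattainable in other adaptive location problems.

We borrow several classical ideas. Our confidence set is a smoothed form of Hoeffding's test~\cite{Hoe}. Lemma~\ref{lem:test} is a uniform version of the bound of Shannon, Gallager and Berlekamp~\cite{SGB}, and Lemma~\ref{lem:gap}(a) is due to Nishiyama~\cite{Nis}. Minimal functions satisfying $f(x)+f(y)\ge d(x,y)$ form the tight span of a metric space, studied by Isbell~\cite{Isb} and Dress~\cite{Dre}. Our error function is an approximate analogue of such a function.

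\section{Proof of main results}

From now on $k\le c_0$, where $c_0\le1/100$ is a small absolute constant, and $\beta=1-e^{-k}\in[k/2,k]$. The letter $C$ denotes absolute constants that may change from line to line. Subscripts indicate dependence on parameters.

\subsection{Basic estimates}

The minimizer in Definition~\ref{def:w} is at most $w(p)/k$, and $\varphi_s$ decreases in $s$. Hence
\begin{equation}\label{eq:scale}
w(p)\le sk\quad\Longrightarrow\quad\E_p\varphi_s(X-\mu_p)\le w(p).
\end{equation}
We often rescale so that $s=1$. Since $\varphi_1(y)\ge0.4\min\{y^2,|y|\}$, the condition $w(p)\le k$ then implies
\begin{equation}\label{eq:taylor}
\E_p\min\{(X-\mu_p)^2,|X-\mu_p|\}\le2.5k,\qquad
|\E_pf-f(\mu_p)|\le5k\max\{\|f'\|_\infty,\|f''\|_\infty\}.
\end{equation}
The second bound follows from the first by Taylor expansion at $\mu_p$.

For $\alpha\in(0,1)$ let $\rho_\alpha(p,q)=\int(\dd p)^\alpha(\dd q)^{1-\alpha}$, and let $\Gamma(p,q)=\sup_\alpha(1-\rho_\alpha(p,q))$. The Chernoff information is $-\log(1-\Gamma)$, and $\dH^2=1-\rho_{1/2}$. The function $\Gamma$ is symmetric, convex in each argument, and at most the total variation distance. We have
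\begin{equation}\label{eq:integrand}
1-\rho_\alpha(p,q)=\int\bigl(\alpha\,\dd p+(1-\alpha)\,\dd q-(\dd p)^\alpha(\dd q)^{1-\alpha}\bigr),
\end{equation}
where the integrand is nonnegative. Write $p\sim q$ if $\Gamma(p,q)\le\beta$. Thus $\eps$ is feasible if $\eps(p)+\eps(q)\ge\Delta(p,q)$ for all $p\sim q$. The next two lemmas are proved in Appendix~\ref{app:basic}.

\begin{lemma}\label{lem:test}
If $p,q$ are indistinguishable, then $p\sim q$. Conversely, if $\Gamma(p,q)\le(1-\gamma)\beta$ and $\delta$ is sufficiently small in terms of $\gamma\in(0,1)$, then $p,q$ are indistinguishable.
\end{lemma}

\begin{lemma}\label{lem:gap}
Let $\tilde\sigma(p)=\sigma_p\sqrt{e^{2k}-1}$ and $C_1=2^{15}$. If $p\sim q$, then:
\begin{enumerate}[label=(\alph*),itemsep=0pt,topsep=2pt]
\item $\Delta(p,q)\le\tilde\sigma(p)+\tilde\sigma(q)$;
\item $\Delta(p,q)\le C_1w(p)+0.95\min\{\tilde\sigma(q),2w(q)\}$;
\item if also $\dd q/\dd p\le K$ with $K\ge1$, then $\Delta(p,q)\le7Kw(p)$ and $w(q)\le8Kw(p)$.
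\end{enumerate}
\end{lemma}

\subsection{From smooth tests to indistinguishable pairs}

For $s>0$ define
\[ \|f\|_s=\max\{\|f\|_\infty,\ s\|f'\|_\infty,\ s^2\|f''\|_\infty,\ s^3\operatorname{Lip}(f'')\},\qquad
d_s(p,q)=\frac1k\sup_{\|f\|_s\le1}|\E_pf-\E_qf|. \]
The norm $\|f\|_s$ is nondecreasing in $s$, so $d_s$ is nonincreasing in $s$.

\begin{definition}[Copies and stability]\label{def:stable}
A distribution $q'$ is a \emph{$t$-copy of $q$ at scale $s$} if
\[ d_s(q,q')\le t,\qquad\Delta(q,q')\le tsk,\qquad w(q')\le w(q)+tsk,\qquad\sigma_{q'}\le\sigma_q+ts\sqrt k. \]
A \emph{modulus} is a nondecreasing $\omega:(0,1]\to[0,\infty]$ with $\omega(t)\to0$ as $t\to0$. A function $\eps$ on $\cP$ is \emph{$\omega$-stable} if $\eps(q')\le\eps(q)+\omega(t)sk$ whenever $w(q)\le sk$ and $q'$ is a $t$-copy of $q$ at scale $s$.
\end{definition}

We say that $(p,q)$ is \emph{$A$-consistent at scale $s$} if
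\begin{equation}\label{eq:consistent}
\alpha\,\E_pe^{(1-\alpha)\psi}+(1-\alpha)\,\E_qe^{-\alpha\psi}\ge1-\beta-\frac kA
\qquad\text{for all }\alpha\in(0,1)\text{ and }\|\psi\|_s\le A.
\end{equation}
By the AM--GM inequality the left side is at least $\rho_\alpha(p,q)$. Moreover $\|e^{(1-\alpha)\psi}\|_s\le C_A$. Therefore
\begin{equation}\label{eq:perturb}
\tilde p\sim q\ \text{ and }\ d_s(p,\tilde p)\le\frac1{AC_A}\quad\Longrightarrow\quad(p,q)\text{ is $A$-consistent at scale $s$.}
\end{equation}
In particular this holds when $p\sim q$. The following converse is proved in Appendix~\ref{app:transfer}.

\begin{lemma}[Transfer]\label{lem:transfer}
For every $t\in(0,1)$ there is $A=A(t)\ge2$ with the following property. Suppose that $w(p),w(q)\le sk$ and $(p,q)$ is $A$-consistent at scale $s$. Then $q$ has a $t$-copy $q'$ at scale $s$, supported on $[\mu_p-As,\mu_p+As]$, with $\Gamma(p,q')\le(1-1/A)\beta$.
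\end{lemma}

\subsection{Achieving a feasible error function}

Given $A\ge2$ and a sample $x=(x_1,\dots,x_n)$, we define a set $\mathcal S(x)\subseteq\cP$. It contains a point mass $\delta_c$ when all $x_i$ equal $c$. It contains any other $p$ when
\begin{equation}\label{eq:accept}
\sup_{\|f\|_{w(p)/k}\le A}\Bigl\{\frac1n\sum_{i=1}^nf(x_i)-\log\E_pe^f\Bigr\}<\Bigl(1+\frac1A\Bigr)k.
\end{equation}
By Jensen's inequality, $\mathcal S(x)$ contains the empirical distribution. Appendix~\ref{app:basic} proves that it is a confidence set.

\begin{lemma}\label{lem:cover}
If $\delta$ is sufficiently small in terms of $A$, then for every $p\in\cP$, a sample $x$ from $p$ satisfies $p\in\mathcal S(x)$ with probability at least $1-\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Choose $t$ with $t+\omega(t)\le\eta$, and let $A=A(t)$. Suppose that $(p,q)$ is $A$-consistent at scale $s=\max\{w(p),w(q)\}/k>0$, and take $q'$ from Lemma~\ref{lem:transfer}. Then $\Delta(p,q')\le\eps(p)+\eps(q')$. In case (a) this holds by feasibility. In case (b) it holds by Lemma~\ref{lem:test} and \eqref{eq:twopoint}. Stability now gives
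\begin{equation}\label{eq:meet}
\Delta(p,q)\le\eps(p)+\eps(q)+(t+\omega(t))sk\le\eps(p)+\eta w(p)+\eps(q)+\eta w(q).
\end{equation}
This proves (b), because pairs $p\sim q$ are consistent, and two point masses with $p\sim q$ are equal.

For (a), let $p,q\in\mathcal S(x)$ be distinct. They are not both point masses, so $s>0$. If $\|\psi\|_s\le A$, then \eqref{eq:accept} applies to $(1-\alpha)\psi$ under $p$ and to $-\alpha\psi$ under $q$. (For a point mass the expression in braces is zero.) Adding these inequalities with weights $\alpha$ and $1-\alpha$ cancels the sample averages:
\[ \alpha\log\E_pe^{(1-\alpha)\psi}+(1-\alpha)\log\E_qe^{-\alpha\psi}\ge-k-k/A. \]
By AM--GM, the left side of \eqref{eq:consistent} is at least $e^{-k-k/A}\ge1-\beta-k/A$. So \eqref{eq:meet} holds. The intervals $\mu_p\pm(\eps(p)+\eta w(p))$, for $p\in\mathcal S(x)$, therefore intersect pairwise, and all of them contain
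\[ \hat\mu(x)=\sup_{p\in\mathcal S(x)}\bigl\{\mu_p-\eps(p)-\eta w(p)\bigr\}. \]
Lemma~\ref{lem:cover} gives the error guarantee.

It remains to check that $\hat\mu$ is Borel. Condition \eqref{eq:accept} defines an open set of samples, so the supremum over distributions other than point masses is lower semicontinuous. Point masses contribute only on constant samples, and $c\mapsto\eps(\delta_c)$ is continuous by stability.
\end{proof}

\subsection{Constructing the error function}

Start from $\eps_0=\min\{\tilde\sigma,C_1w\}$. Then $w\le\eps_0\le C_1w$, and $\eps_0$ is stable with modulus $\omega_0(t)=C_1t$. For $p\sim q$, define the slack $S(p,q)=\eps_0(p)+\eps_0(q)-\Delta(p,q)$. We have
\begin{equation}\label{eq:slack}
S(p,q)\ge0,\qquad S(p,q)\ge\tfrac1{20}w(q)-C_1w(p).
\end{equation}
Both bounds follow from Lemma~\ref{lem:gap}(b), except that the first uses part (a) when $\eps_0=\tilde\sigma$ at both $p$ and $q$.

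\begin{definition}[Construction of $\eps^\star$]\label{def:construct}
Fix $\theta\in(0,1/2)$. For $u:\cP\to[0,\infty)$ let
\[ (Gu)(p)=\inf_{q\sim p}\max\bigl\{\tfrac12S(p,q),\ (1-\theta)(S(p,q)-u(q))\bigr\}. \]
Set $u_0=0$, $u_{j+1}=Gu_j$ and $\eps_j=\eps_0-u_j$. Let $N$ be the least even integer with $(1-\theta)^N\le\theta$, and put $\eps^\star=\eps_N+\theta w$.
\end{definition}

Here $u(p)$ is the amount by which we lower the error at $p$. A pair shares its slack equally, unless one member has been stopped earlier and leaves the remainder to the other. The discount $1-\theta$ makes the iteration contract.

\begin{lemma}\label{lem:tight}
The function $\eps_N$ is feasible, and $0\le\eps_N\le\eps_0$. Every $p$ has a $q\sim p$ with
\[ w(q)\le Cw(p),\qquad\eps_N(p)+\eps_N(q)\le\Delta(p,q)+C\theta w(p). \]
\end{lemma}

\begin{proof}
Taking $q=p$ in the infimum shows that $0\le u_j\le2\eps_0$. The map $G$ reverses order, $u_0\le u_1$, and $N$ is even. Hence $u:=u_N$ satisfies $u\le Gu$.

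Let $p\sim q$ and $S=S(p,q)$. If $u(p)>S/2$, then $u\le Gu$ forces $u(p)\le(1-\theta)(S-u(q))$, and so $u(p)+u(q)\le S$. The same holds if $u(q)>S/2$, and it is trivial if neither exceeds $S/2$. Thus $\eps_N$ is feasible. The case $q=p$ gives $\eps_N\ge0$.

Next fix $M>0$. If $S/2\ge M$, the maximum in the definition of $G$ is at least $M$. If $S/2<M$, it equals $S/2$ for all values $u(q)\ge M$. So $\min\{Gu,M\}$ depends only on $\min\{u,M\}$, and the dependence is $(1-\theta)$-Lipschitz in the supremum norm. It follows that
\[ \bigl|\min\{u_{j+1},M\}-\min\{u_j,M\}\bigr|\le(1-\theta)^jM. \]
For a point mass $p$ we may take $q=p$. Otherwise take $M=2\eps_0(p)>0$, to get $Gu(p)\le u(p)+2\theta\eps_0(p)$. Hence some $q\sim p$ has
\[ \max\{S/2,\ (1-\theta)(S-u(q))\}\le u(p)+3\theta\eps_0(p). \]
Since $u(p)\le\eps_0(p)$, the first term gives $S\le5\eps_0(p)$. Then $w(q)\le Cw(p)$ by \eqref{eq:slack}. The second term gives $S-u(p)-u(q)\le\theta S+3\theta\eps_0(p)\le8\theta\eps_0(p)$, which is the last claim.
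\end{proof}

\begin{lemma}\label{lem:stable}
Each $\eps_j$ is $\omega_j$-stable for a modulus $\omega_j$ that depends only on $j$ and $\theta$.
\end{lemma}

\begin{proof}
We use induction on $j$. By definition, $\eps_{j+1}(p)=\sup_{q\sim p}V(p,q)$, where
\[ V(p,q)=\min\Bigl\{\tfrac12\bigl(\eps_0(p)-\eps_0(q)+\Delta(p,q)\bigr),\ \theta\eps_0(p)+(1-\theta)\bigl(\Delta(p,q)-\eps_j(q)\bigr)\Bigr\}. \]
Any $q$ with $S(p,q)>4\eps_0(p)$ does worse than $q=p$. By \eqref{eq:slack}, we may therefore restrict the supremum to $w(q)\le C_2w(p)$, with $C_2\ge1$ absolute.

Fix $t\in(0,1)$. Let $w(p)\le sk$, and let $p'$ be a $t'$-copy of $p$ at scale $s$, where $t'\le t$. Take any $q\sim p'$ with $w(q)\le C_2w(p')\le2C_2sk$. If $t'$ is small enough in terms of $t$, then $(p,q)$ is $A(t)$-consistent at scale $2C_2s$, by \eqref{eq:perturb}. Lemma~\ref{lem:transfer} gives a $t$-copy $q'$ of $q$ at that scale with $q'\sim p$.

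Now $\eps_0(p')$, $\eps_0(q')$ and $\eps_j(q')$ exceed $\eps_0(p)$, $\eps_0(q)$ and $\eps_j(q)$, respectively, by at most $C(t+\omega_j(t))sk$. Also $\Delta(p',q)\le\Delta(p,q')+Ctsk$. Hence
\[ V(p',q)\le V(p,q')+C(t+\omega_j(t))sk\le\eps_{j+1}(p)+C(t+\omega_j(t))sk. \]
Taking the supremum over $q$ proves the lemma, since $t$ was arbitrary.
\end{proof}

\subsection{Constructing the partner}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta\le\eta$ be small and write $\eps=\eps_N$. By Lemmas~\ref{lem:tight} and~\ref{lem:stable} and Theorem~\ref{thm:char}(a), the function $\eps^\star=\eps+\theta w$ is achievable once $\delta$ is small in terms of $\theta$. The upper bounds on $\eps^\star$ follow from $\eps\le\eps_0$ and $w\le\tilde\sigma$. Fix $t$ with $t+\omega_N(t)\le\theta$, and let $A=A(t)$.

Let $w(p)>0$. We first find $q\sim p$ with $w(q)\le Cw(p)$ such that $B=\max\{\eps(p),\Delta(p,q)\}$ satisfies
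\begin{equation}\label{eq:B}
B\ge\sqrt\theta\,w(p),\qquad\eps(p)+\eps(q)\le\Delta(p,q)+C\sqrt\theta\,B.
\end{equation}

\emph{Case 1: $\eps(p)\ge\sqrt\theta\,w(p)$.} Take $q$ from Lemma~\ref{lem:tight}.

\emph{Case 2: $\eps(p)<\sqrt\theta\,w(p)$.} Take $q=(1-m)p+m\delta_{\mu_p+w(p)/m}$ with $m>0$ very small. Then $q\sim p$, $\Delta(p,q)=w(p)$, $w(q)\le3w(p)$, and $d_s(p,q)\le2m/k$ for all $s$. Let $r\sim q$ be given by Lemma~\ref{lem:tight} applied to $q$. For small $m$, \eqref{eq:perturb} and Lemma~\ref{lem:transfer} give a $t$-copy $r'$ of $r$ at scale $Cw(p)/k$ with $r'\sim p$. By stability and then feasibility,
\begin{align*}
\eps(q)&\le\Delta(q,r)-\eps(r)+C\theta w(p)\\
&\le\Delta(p,q)+\Delta(p,r')-\eps(r')+C\theta w(p)\le\Delta(p,q)+\eps(p)+C\theta w(p).
\end{align*}
This gives \eqref{eq:B}, since $\eps(p)<\sqrt\theta\,w(p)$ and $B=w(p)$.

In either case, apply Lemma~\ref{lem:transfer} to $(p,q)$ at scale $s=Cw(p)/k$. We claim that the resulting copy $q'$ is the required partner. It is indistinguishable from $p$ by Lemma~\ref{lem:test}, and $w(q')\le2sk$. By \eqref{eq:twopoint},
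\[ \Delta(p,q')\le\eps^\star(p)+\eps^\star(q')\le Cw(p). \]
Passing from $(\eps,q)$ to $(\eps^\star,q')$ costs at most $C\theta w(p)\le C\sqrt\theta B$. Thus
\[ \eps^\star(p)+\eps^\star(q')\le\Delta(p,q')+C\sqrt\theta B,\qquad
B\le\max\{\eps^\star(p),\,\Delta(p,q')+C\sqrt\theta B\}. \]
For small $\theta$, the second inequality gives $B\le2(\eps^\star(p)+\eps^\star(q'))$. The first then gives the required separation once $2C\sqrt\theta\le\eta$. In particular $q'\ne p$, because $\eps^\star(p)>0$.

Finally, $q'$ is supported within $As$ of $\mu_p$. For $|y|\le2As$ we have $y^2=\varphi_{2s}(y)(\varphi_{2s}(y)+4s)\le(2A+4)s\,\varphi_{2s}(y)$. So \eqref{eq:scale} gives $\sigma_{q'}^2\le CAs^2k\le CAw(p)^2/k\le CA\sigma_p^2$.
\end{proof}

\section{Neighborhood Optimality without Slack}\label{sec:nbhd}

We recall the definitions of~\cite{DLSV}. Let $\mathcal N$ assign a set $\mathcal N(p)\subseteq\cP$ to each $p$. An error function $\eps$ is a \emph{neighborhood Pareto bound} if there is no $p$ for which a single estimator has error at most $\eps(q)$ on every $q\in\mathcal N(p)$ and error less than $\eps(p)$ on $p$, each with probability at least $1-\delta$. An estimator is \emph{$\kappa$-neighborhood optimal} if it achieves $\kappa\eps$ for some neighborhood Pareto bound $\eps$.

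The definition in~\cite{DLSV} also permits a loss factor $\tau$ in the sample size. We take $\tau=1$. Our positive result then holds for every $\tau$, while our negative results concern $\tau=1$ only.

Smaller neighborhoods give stronger statements, and the difference matters once constants are at stake. If $\mathcal N(p)$ contains any indistinguishable pair that violates \eqref{eq:twopoint}, the condition at $p$ holds regardless of the value $\eps(p)$. A single-element neighborhood forces $p$ itself to take part.

\begin{proof}[Proof of Corollary~\ref{cor:nbhd}]
Let $\mathcal N(p)$ be any set containing the partner $q$ from Theorem~\ref{thm:main}, and let $\eps=(1-\eta)\eps^\star$. For a point mass, $\eps(p)=0$ and there is nothing to prove. Otherwise, suppose that an estimator $\hat\mu$ has error less than $\eps(p)$ on $p$ and at most $\eps(q)$ on $q$. Since $\Delta(p,q)\ge\eps(p)+\eps(q)$, declaring $p$ exactly when $|\hat\mu-\mu_p|<\eps(p)$ distinguishes $p$ from $q$. This is a contradiction. So $\eps$ is a neighborhood Pareto bound, and we may take $\kappa=1/(1-\eta)$.
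\end{proof}

In the other direction, Theorem~\ref{thm:neg} excludes $\kappa\le1/(1-\eta_K)$ for single-element neighborhoods $\{q\}$ with $\dd q/\dd p\le K$. Indeed, apply it to $\kappa\eps$. At the resulting $p$ we have $\eps(p)>0$, as the choice $q=p$ shows. Either a test identifies the distribution, giving zero error, or $\Delta(p,q)<\eps(p)+\eps(q)$ and a constant estimator violates the Pareto condition.

\section{Bounded Density Ratios Force Slack}

Both proofs in this section follow the same idea. A distribution with a few balanced outliers has no useful partner, so the estimator must ignore those outliers. It is then too slow to react when slightly more outliers appear on one side.

\subsection{Any fixed bound on the ratio}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
By Lemma~\ref{lem:gap}(c), it suffices to treat condition (ii), with $K$ replaced by $8K$. Suppose the claim fails for some $\eta\le1/2$. Then every $p$ on at most three points has an indistinguishable partner $q\ll p$ with
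\begin{equation}\label{eq:assume}
w(q)\le8Kw(p),\qquad\eps(p)+\eps(q)\le(1+2\eta)\Delta(p,q),\qquad\Delta(p,q)\le C_Kw(p).
\end{equation}
The last bound is from Lemma~\ref{lem:gap}(b). In particular $\eps(\delta_0)=0$. In the distributions below, all unspecified mass is at $0$.

\emph{Step 1: balanced outliers.} Let $p_1$ have mass $a\beta$ at each of $\pm1$, where $a>0$ is small in terms of $K$. Then $w(p_1)\le2a\beta$. Its partner $q$ has $|\mu_q|\le1/2$ and, by \eqref{eq:scale},
\[ q(\{\pm1\})\le16Ka\beta/\varphi_1(1/2)\le\beta/2. \]
By Lemma~\ref{lem:test}, $q$ is indistinguishable from $\delta_0$, so $\eps(q)\ge|\mu_q|$. Now \eqref{eq:assume} gives $\eps(p_1)\le2\eta|\mu_q|\le\eta\beta$.

\emph{Step 2: one-sided outliers.} Let $p_2$ have mass $\xi_1\beta$ at $1$, where $\xi_1=1+a/4$, and mass $30\beta/Y$ at a point $Y$ that is large in terms of $K$ and $a$. Its mean $\mu_2$ lies in $[31\beta,32\beta]$, and $w(p_2)\le64\beta$. The total variation distance between $p_1$ and $p_2$ is at most $(1-a/2)\beta$. So they are indistinguishable, and
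\[ \eps(p_2)\ge\mu_2-\eta\beta. \]

\emph{Step 3: the partner of $p_2$.} Let $q$ be this partner, with mass $\xi\beta$ at $1$. Since $\mu_q\le C_K\beta$, we have $q(\{Y\})\le\beta/2$ for large $Y$. By \eqref{eq:integrand} and $q\sim p_2$,
\[ \alpha\xi_1+(1-\alpha)\xi-\xi_1^\alpha\xi^{1-\alpha}\le1\qquad\text{for all }\alpha\in(0,1). \]
Taking $\alpha=(1+a/8)/\xi_1$ shows that $\xi\ge\xi_0$ for some $\xi_0=\xi_0(a)\in(0,1)$. Taking $\alpha=1/2$ gives $|\sqrt\xi-\sqrt{\xi_1}|\le\sqrt2$, so $\xi\le8$.

Let $q^\circ$ be $q$ with its mass at $Y$ moved to $0$. By the same bound with $\alpha=1/2$, the partner of $q^\circ$ has mass at most $18\beta$ at $1$. Hence $\eps(q^\circ)\le36\beta$. Since $q$ and $q^\circ$ are indistinguishable, $\eps(q)\ge\mu_q-44\beta$.

If $\mu_q\ge\mu_2$, then $\eps(p_2)+\eps(q)-\Delta(p_2,q)\ge2\mu_2-45\beta\ge\beta$. If $\mu_q<\mu_2$, the same quantity is at least $\mu_q-\eta\beta\ge(\xi_0-\eta)\beta$. But \eqref{eq:assume} bounds it by $C_K\eta\beta$. This is a contradiction when $\eta$ is small in terms of $K$.
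\end{proof}

\subsection{The original neighborhoods}

In~\cite{DLSV}, $p^*$ denotes $p$ conditioned on an interval centered at $\mu_p$ of probability $1-0.45k$, and $\etr(p)=|\mu_p-\mu_{p^*}|+\sigma_{p^*}\sqrt{4.5k}$. Every $q$ in their neighborhood of $p$ satisfies
\begin{equation}\label{eq:orig}
\Delta(p,q)\le\etr(p),\qquad\log(1-\dH^2(p,q))\ge\tfrac1{2n}\log4\delta,\qquad\dd q/\dd p\le2.
\end{equation}

\begin{theorem}\label{thm:literal}
Let $\delta$ and $k$ be smaller than a suitable absolute constant. If every $q\in\mathcal N(p)$ satisfies \eqref{eq:orig}, then no estimator is $1.08$-neighborhood optimal with respect to $\mathcal N$.
\end{theorem}

\begin{proof}
Suppose that $\eps$ is a neighborhood Pareto bound and $1.08\,\eps$ is achievable. Let $p_1$ have mass $0.44k$ at $1$, mass $0.01k$ at $-44$, and the rest at $0$. Its mean is $0$ and $p_1^*=\delta_0$, so $\etr(p_1)=0$. All of $\mathcal N(p_1)$ then has mean $0$, and the constant estimator $0$ shows that $\eps(p_1)=0$.

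For $\xi\in[0,4]$ let $q_\xi$ have mass $\xi k$ at $1$ and the rest at $0$. By \eqref{eq:integrand},
\[ 1-\rho_\alpha(p_1,q_\xi)=k\bigl[0.45\alpha+(1-\alpha)\xi-0.44^\alpha\xi^{1-\alpha}\bigr]+O(k^2). \]
The bracket is convex in $\xi$ and is at most $0.45$ at $\xi=0$. At $\xi=4$, apply $y\ge1.6+1.6\log(y/1.6)$ to $y=0.44^\alpha4^{1-\alpha}$. This bounds the bracket by
\[ \alpha\bigl(1.6\log\tfrac{1.6}{0.44}-1.15\bigr)+(1-\alpha)\bigl(2.4+1.6\log0.4\bigr)\le0.94. \]
So $\Gamma(p_1,q_\xi)\le0.95\beta$ for small $k$. Lemma~\ref{lem:test} and \eqref{eq:twopoint} give $\eps(q_\xi)\ge\xi k/1.08$.

Now take $p=q_2$. By the density bound, each member of $\mathcal N(p)$ is some $q_\xi$ with $\xi\le4$. The Hellinger bound gives $\frac k2(\sqrt\xi-\sqrt2)^2\le\dH^2\le\frac k2$, so $\xi\ge0.17$. For all $\xi\in[0.17,4]$, the constant estimator $0.32k$ has error at most $0.92\,\xi k<\eps(q_\xi)$ on $q_\xi$. This violates the Pareto condition at $p$.
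\end{proof}

\begin{thebibliography}{LMSV25}\small
\bibitem[Cat12]{Cat} O.~Catoni. Challenging the empirical mean and empirical variance: a deviation study. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 48, 2012.
\bibitem[CV25]{CV} S.~Compton and G.~Valiant. Attainability of two-point testing rates for finite-sample location estimation. arXiv:2502.05730, 2025.
\bibitem[DL91]{DL} D.~Donoho and R.~Liu. Geometrizing rates of convergence, II. \emph{Ann. Statist.} 19, 1991.
\bibitem[DLLO16]{DLLO} L.~Devroye, M.~Lerasle, G.~Lugosi and R.~Oliveira. Sub-Gaussian mean estimators. \emph{Ann. Statist.} 44, 2016.
\bibitem[DLSV23]{DLSV} T.~Dang, J.~C.~H. Lee, M.~Song and P.~Valiant. Optimality in mean estimation: beyond worst-case, beyond sub-Gaussian, and beyond $1+\alpha$ moments. \emph{NeurIPS}, 2023. arXiv:2311.12784.
\bibitem[DM24]{DM} R.~Degenne and T.~Mathieu. Information lower bounds for robust mean estimation. arXiv:2403.01892, 2024.
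\bibitem[Dre84]{Dre} A.~Dress. Trees, tight extensions of metric spaces, and the cohomological dimension of certain groups. \emph{Adv. Math.} 53, 1984.
\bibitem[Fan53]{Fan} K.~Fan. Minimax theorems. \emph{Proc. Natl. Acad. Sci. USA} 39, 1953.
\bibitem[Hoe65]{Hoe} W.~Hoeffding. Asymptotically optimal tests for multinomial distributions. \emph{Ann. Math. Statist.} 36, 1965.
\bibitem[Isb64]{Isb} J.~Isbell. Six theorems about injective metric spaces. \emph{Comment. Math. Helv.} 39, 1964.
\bibitem[LMSV25]{LMSV} J.~C.~H. Lee, W.~McKelvie, M.~Song and P.~Valiant. All-purpose mean estimation over $\R$: optimal sub-Gaussianity with outlier robustness and low moments performance. \emph{ICML}, 2025.
\bibitem[LV22]{LV} J.~C.~H. Lee and P.~Valiant. Optimal sub-Gaussian mean estimation in $\R$. \emph{Proc. FOCS 2021}, 2022.
\bibitem[Nis20]{Nis} T.~Nishiyama. A tight lower bound for the Hellinger distance with given means and variances. arXiv:2010.13548, 2020.
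\bibitem[PW19]{PW} Y.~Polyanskiy and Y.~Wu. Dualizing Le Cam's method for functional estimation I: general theory. arXiv:1902.05616, 2019.
\bibitem[SGB67]{SGB} C.~Shannon, R.~Gallager and E.~Berlekamp. Lower bounds to error probability for coding on discrete memoryless channels, I. \emph{Inform. Control} 10, 1967.
\bibitem[vPZ26]{vPZ} B.~van Parys and B.~Zwart. Optimal estimators for heavy-tailed mean estimation via convex analysis. arXiv:2606.27899, 2026.
\end{thebibliography}

\appendix

\section{Proof of the transfer lemma}\label{app:transfer}

We use Fan's minimax theorem~\cite{Fan} in the following form. Let $\mathcal X$ be a compact convex subset of a Hausdorff topological vector space, and let $\mathcal Y$ be a convex set. If a real function $\Phi$ is continuous and convex in $x\in\mathcal X$ and concave in $y\in\mathcal Y$, then $\sup_y\min_x\Phi=\min_x\sup_y\Phi$.

Normalize so that $s=1$ and $\mu_q=0$, and write $\|\cdot\|=\|\cdot\|_1$ and $d=d_1$. Let $v$ be small in terms of $t$, and set
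\[ u=v^2,\qquad R=1/u,\qquad\Lambda=R^3. \]
We take $A$ sufficiently large in terms of $v$.

\paragraph{Step 1: the means are close.}
Apply \eqref{eq:consistent} with $\alpha=1/2$ and $\psi(x)=\pm2\tanh(x-\mu_p/2)$, choosing the sign so that $\psi(\mu_p)\le0$. By \eqref{eq:taylor}, $e^{-\tanh(|\mu_p|/2)}\ge1-Ck$. Since $k\le c_0$, this gives $|\mu_p|\le Ck\le1$.

\paragraph{Step 2: the minimax argument.}
For $\alpha\in[u,1-u]$, $\|f\|\le\Lambda$, and any probability measure $r$ on $\R$, let
\[ \Phi(\alpha,f;r)=\rho_\alpha(p,r)+\E_qf-\E_rf. \]
With locally uniform convergence for $f$, the set of pairs $(\alpha,f)$ is compact and convex. The function $\Phi$ is continuous and convex in $(\alpha,f)$ and concave in $r$. We claim that for every $(\alpha,f)$ some $r$ has $\Phi\ge1-\beta-Cuk$.

For $a\in[uk,1-\alpha]$ put $h=a+f-\inf f$ and $g=((1-\alpha)/h)^{1/\alpha}$. The value $\E_pg$ is continuous in $a$ and is at most $1$ at $a=1-\alpha$. So we can choose $a$ such that either $\E_pg=1$, or $a=uk$ and $\E_pg<1$. Pick $z$ with $f(z)\le\inf f+uk$, and let
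\[ r=g\cdot p+(1-\E_pg)\,\delta_z. \]
Then $\rho_\alpha(p,r)\ge\E_pg^{1-\alpha}$ and $\E_rh\le(1-\alpha)\E_pg^{1-\alpha}+2uk$. Therefore $\Phi\ge J(h)-2uk$, where
\[ J(h)=\alpha\,\E_p\Bigl(\frac{1-\alpha}{h}\Bigr)^{(1-\alpha)/\alpha}+\E_qh. \]
The functional $J$ is convex, and it equals $1$ at the constant function $1-\alpha$. Hence $\tilde h=(1-u)h+u(1-\alpha)$ satisfies $1-J(\tilde h)\ge(1-u)(1-J(h))$.

We have $\tilde h\ge u^2$ and $\|\tilde h\|\le1+2\Lambda$. So $\psi=\alpha^{-1}\log((1-\alpha)/\tilde h)$ has $\|\psi\|\le A$ for large $A$. For this $\psi$, the left side of \eqref{eq:consistent} is exactly $J(\tilde h)$. Thus $1-J(h)\le(\beta+k/A)/(1-u)\le\beta+Cuk$, which proves the claim.

By the minimax theorem there is a single probability measure $q_1$ such that
\[ 1-\rho_\alpha(p,q_1)+\Lambda k\,d(q,q_1)\le\beta+Cuk\qquad\text{for all }\alpha\in[u,1-u]. \]
The function $\alpha\mapsto1-\rho_\alpha$ is concave and nonnegative. Its supremum over $(0,1)$ is therefore at most $(1-2u)^{-1}$ times its maximum over $[u,1-u]$. We conclude that
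\begin{equation}\label{eq:q1}
\Gamma(p,q_1)\le\beta+Cuk,\qquad d(q,q_1)\le C/\Lambda.
\end{equation}

\paragraph{Step 3: truncating and restoring the mean.}
Let $\chi$ be a smooth cutoff with $0\le\chi\le1$ and $\|\chi\|\le C$, equal to $1$ on $[-R,R]$ and to $0$ outside $[-2R,2R]$. Put $b=\E_q[X(1-\chi(X))]$ and $m=|b|/R$, and choose $z=\pm R$ with $mz=b$. By \eqref{eq:taylor}, $|b|\le Ck$ and $\E_q[1-\chi]\le Ck/R$. Define
\[ q_2=(1-m)\bigl(\chi\cdot q_1+\E_{q_1}[1-\chi]\,\delta_0\bigr)+m\delta_z. \]
For any smooth $f$ with $f(0)=0$, \eqref{eq:q1} gives
\[ \E_{q_2}f=(1-m)\E_q[\chi f]+mf(z)+O(\|\chi f\|k/\Lambda). \]
Applying this to bounded $f$ and to $f(x)=x$, for which $\E_q[\chi f]=-b$, yields
\begin{equation}\label{eq:q2a}
d(q,q_2)\le Cu,\qquad|\mu_{q_2}|\le Cuk.
\end{equation}
Next let $f(x)=x^2$, or $f=\varphi_a$ with $a\in[\sqrt v,2]$. Then $\|\chi f\|\le CR^2$. Also $f(x)/|x|$ increases with $|x|$, so $mf(z)\le\E_q[(1-\chi)f]$. For these functions, therefore,
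\begin{equation}\label{eq:q2b}
\E_{q_2}f\le\E_qf+Cuk.
\end{equation}

Both $p$ and $q_1$ give mass at most $Ck/R$ to $\{|x|>R\}$. For $p$ this follows from \eqref{eq:taylor} and Step~1. For $q_1$, apply \eqref{eq:q1} to the function $1-\chi(2x)$. Since $q_2\ge(1-m)q_1$ on $[-R,R]$, H\"older's inequality on the complement gives $\rho_\alpha(p,q_2)\ge\rho_\alpha(p,q_1)-Cuk$. Hence $\Gamma(p,q_2)\le\beta+Cuk$.

\paragraph{Step 4: moving strictly closer to $p$.}
Let $\bar p$ be $p$ conditioned on $[-R_1,R_1]$, where $R_1$ is a large absolute constant. By \eqref{eq:taylor} and Step~1,
\[ \Gamma(p,\bar p)\le\beta/2,\qquad|\mu_{\bar p}|\le Ck,\qquad\E_{\bar p}X^2\le Ck,\qquad d(q,\bar p)\le C. \]
Set $q'=(1-v)q_2+v\bar p$. For large $A$ it has the required support. By convexity, for small $v$,
\[ \Gamma(p,q')\le(1-v)(\beta+Cv^2k)+v\beta/2\le(1-v/4)\beta\le(1-1/A)\beta. \]
By \eqref{eq:q2a} and \eqref{eq:q2b}, we have $d(q,q')\le Cv$, $|\mu_{q'}|\le Cvk$ and $\sigma_{q'}^2\le\sigma_q^2+Cvk$.

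Finally, let $a_0\le1$ be the minimizer defining $w(q)$, and let $a=a_0+\sqrt v$. The function $\varphi_a$ is $1$-Lipschitz, and $\varphi_a(x)\le\min\{\varphi_{a_0}(x),\,x^2/(2\sqrt v)\}$. So
\[ w(q')\le ka+\E_{q'}\varphi_a(X)+|\mu_{q'}|\le w(q)+C\sqrt v\,k. \]
Thus $q'$ is a $C\sqrt v$-copy of $q$. Choosing $v$ with $C\sqrt v\le t$ completes the proof.\qed

\section{Remaining proofs}\label{app:basic}

In this appendix we identify distributions with their densities relative to a common dominating measure.

\begin{proof}[Proof of Lemma~\ref{lem:test}]
The least possible sum of the two error probabilities is $\int\min\{p^{\otimes n},q^{\otimes n}\}\le\rho_\alpha^n$. If $\Gamma>\beta$, this is less than $\delta$ for some $\alpha$. This proves the first claim.

For the converse, let $L(\alpha)=\log\rho_\alpha$. It is convex, and the hypothesis gives $-b\le L\le0$ with $b=(1-\gamma/4)k$. Let $t=\gamma/16$, and let $\alpha$ minimize $L$ on $[t,1-t]$. If $L'(\alpha)>0$, then $\alpha=t$, and convexity gives $L'(\alpha)\le b/(1-2t)\le2b$. The case $L'(\alpha)<0$ is symmetric. In all cases,
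\[ \max\{\alpha L'(\alpha),\,-(1-\alpha)L'(\alpha)\}\le2tb. \]

Let $r=p^\alpha q^{1-\alpha}/\rho_\alpha$ and $\ell=\log(p/q)$. Then $\E_r\ell=L'(\alpha)$. Since $y^\alpha\log^2y\le C_\gamma(\sqrt y-1)^2$ for all $y>0$, we also have $\E_r\ell^2\le C_\gamma k$. With $Z=\sum_i\ell(X_i)$,
\[ \int\min\{p^{\otimes n},q^{\otimes n}\}=\rho_\alpha^n\,\E_{r^{\otimes n}}\exp\bigl(-\max\{\alpha Z,-(1-\alpha)Z\}\bigr). \]
By Chebyshev's inequality, $|Z-nL'(\alpha)|\le C_\gamma\sqrt{nk}$ with probability at least $1/2$. The integral is therefore at least
\[ \tfrac12\exp\bigl(-(1-\gamma/8)nk-C_\gamma\sqrt{nk}\bigr). \]
As $nk=\log(1/\delta)$, this exceeds $2\delta$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
(a) We may assume both variances are finite. Let $\rho=\langle\sqrt p,\sqrt q\rangle\ge e^{-k}$. The function $(x-\mu_p)\sqrt p$ has norm $\sigma_p$ and is orthogonal to $\sqrt p$. So its inner product with $\sqrt q$ is at most $\sigma_p\sqrt{1-\rho^2}$ in absolute value. Adding the corresponding bound for $(\mu_q-x)\sqrt q$ gives $\rho\,\Delta(p,q)\le(\sigma_p+\sigma_q)\sqrt{1-\rho^2}$, which proves (a).

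For (b) and (c), we first show that for $M\ge1$ and $\nu=\min\{q,Mp\}$,
\begin{equation}\label{eq:capped}
\int|x-\mu_p|\,|\nu-p|\le7Mw(p).
\end{equation}
This is clear for a point mass. Otherwise normalize so that $\mu_p=0$ and $w(p)=k$. For $|x|>1$ use $|\nu-p|\le Mp$. For $|x|\le1$ use $|\nu-p|\le2\sqrt{Mp}\,|\sqrt q-\sqrt p|$ and Cauchy--Schwarz, with $\int(\sqrt q-\sqrt p)^2\le2k$. By \eqref{eq:taylor}, the total is at most $2.5Mk+2\sqrt{5M}\,k\le7Mk$.

(c) Taking $M=K$ in \eqref{eq:capped} bounds $\Delta(p,q)$. Evaluating the definition of $w(q)$ at the minimizer for $p$ gives $w(q)\le Kw(p)+\Delta(p,q)$.

(b) Take $M=8^4$ and $\alpha=1/4$. On the set $\{q>Mp\}$, the integrand in \eqref{eq:integrand} is at least $(\frac34-\frac18)q$. So the measure $q-\nu\le q$ has mass at most $1.6k$. By Cauchy--Schwarz, and separately by $|y|\le s+\varphi_s(y)$,
\[ \int|x-\mu_q|\,(q-\nu)\le\min\{\sigma_q\sqrt{1.6k},\,1.6\,w(q)\}\le0.9\min\{\tilde\sigma(q),2w(q)\}. \]
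Together with \eqref{eq:capped}, this gives $\Delta\le7Mw(p)+1.6k\Delta+0.9\min\{\tilde\sigma(q),2w(q)\}$. Rearranging, with $k\le1/100$, proves (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
The claim is trivial for point masses, so normalize to $\mu_p=0$ and $w(p)=k$. The expression in \eqref{eq:accept} does not change when a constant is added to $f$. It therefore suffices to treat the class $\mathcal F$ of functions with $f(0)=0$ and $\|f\|_1\le2A$.

Fix $\tau\in(0,1)$. By the Arzel\`a--Ascoli theorem there is a finite set $\mathcal F_0\subset\mathcal F$, depending only on $A$ and $\tau$, such that each $f\in\mathcal F$ is within $\tau$ of some $f_0\in\mathcal F_0$ in the norm of $C^2[-1/\tau,1/\tau]$. Let $c(x)=\max\{-1,\min\{x,1\}\}$ and $\lambda=f'(0)-f_0'(0)\in[-\tau,\tau]$. Then
\[ |f-f_0-\lambda c|\le D:=2\tau c^2+5A\,\one\{|x|>1/\tau\}. \]
Put $f_\pm=f_0\pm\tau c+D$. On any sample, the average of $f$ is at most the larger of the averages of $f_+$ and $f_-$.

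We now compare exponential moments. Write $g=f_\pm-f=\lambda'c+D'$, where $|\lambda'|\le2\tau$ and $0\le D'\le2D$. Then $e^g-1\le\lambda'c+C_A(\tau^2c^2+D)$, and also $|e^f-1|\le C_A|c|$. By \eqref{eq:taylor}, $|\E_pc|$ and $\E_pc^2$ are at most $2.5k$, and $\E_pD\le C_A\tau k$. Hence $\E_p[e^f(e^g-1)]\le C_A\tau k$. Since $\E_pe^f\ge e^{-2A}$,
\[ \log\E_pe^{f_\pm}\le\log\E_pe^f+C_A\tau k. \]
Choose $\tau$ with $C_A\tau\le1/(2A)$. By Markov's inequality, each of the $2|\mathcal F_0|$ functions $f_\pm$ satisfies
\[ \frac1n\sum_if_\pm(X_i)-\log\E_pe^{f_\pm}\le\Bigl(1+\frac1{4A}\Bigr)k \]
except with probability $\delta^{1+1/(4A)}$. For small $\delta$, a union bound shows that all these inequalities hold with probability at least $1-\delta$. They imply \eqref{eq:accept}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ratio}]
Assume $\mu_p=0$. Let $s$ be the minimizer defining $w(p)$, and let $h(x)=x/\sqrt{s^2+x^2}$, with $h(0)=0$. If $s>0$, the first-order condition reads $k=\E_p[1-s/\sqrt{s^2+X^2}]$. If $s=0$, it reads $k\ge p(X\ne0)$. In either case
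\[ \E_p[Xh(X)]=w(p),\qquad\E_ph^2\le2k. \]
Define $q$ by $\dd q/\dd p=1+(h-\E_ph)/2\in[0,2]$. Then $\mu_q=w(p)/2$, and $\dH^2(p,q)\le\frac12\E_p(\dd q/\dd p-1)^2\le k/4$. For $\delta\le1/64$ this gives $\log(1-\dH^2)\ge-k/3\ge\frac1{2n}\log4\delta$.

To compare $w$ with $\etr$, let $F=\E_p\varphi_s(X)$, so that $w(p)=ks+F$. Let $\pi=0.45k$ be the trimmed mass and $r$ the trimming radius. From $|x|\le s+\varphi_s(x)$ we get $(1-\pi)|\mu_{p^*}|\le\pi s+F\le w(p)$. Also $\pi\varphi_s(r)\le F$ and $x^2=\varphi_s(x)(\varphi_s(x)+2s)$, so
\[ (1-\pi)\sigma_{p^*}^2\le F(F/\pi+2s)\le w(p)^2/\pi. \]
Hence $\etr(p)\le(1+\sqrt{10})\,w(p)/(1-\pi)\le5w(p)$. The converse statement follows from Lemma~\ref{lem:test} and Lemma~\ref{lem:gap}(c).
\end{proof}

\end{document}
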